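# A half-plane proof that the Veronese construction preserves interlacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that if the $r$-sections of a polynomial $h$ with nonnegative coefficients form an interlacing sequence, then so do those of $(1+x+\dots+x^{r-1})^n h$. We give a short, self-contained proof. For $n=1$, the Hermite–Biehler polynomial of any two of the new sections is $1+s$ times a sum whose nonzero terms lie in a common open half-plane whenever $\operatorname{Re}s>0$. Such a sum cannot vanish, and this gives real-rootedness and interlacing at once.

## 1. The theorem and earlier proofs

Let $f$ and $g$ be nonzero real polynomials with only real zeros. List the zeros of $f$ as $u_1\ge u_2\ge\cdots$ and those of $g$ as $v_1\ge v_2\ge\cdots$, with multiplicity. We write $g\preceq f$ if $\deg f-\deg g\in\{0,1\}$ and
$$u_1\ge v_1\ge u_2\ge v_2\ge\cdots .$$
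Nonzero constants have an empty list of zeros. By convention, $0$ is real-rooted, and $0\preceq f$ and $f\preceq 0$ for every real-rooted $f$. A sequence $(F_1,\dots,F_m)$ of real-rooted polynomials is *interlacing* if $F_k\preceq F_l$ for all $k<l$.

Fix $r\ge1$. The *sections* $h^{\langle r,k\rangle}$ of a polynomial $h$ and the Veronese operators $U^n_{r,k}$, for $0\le k\le r-1$, are defined by
$$h(x)=\sum_{k=0}^{r-1}x^k\,h^{\langle r,k\rangle}(x^r),\qquad U^n_{r,k}h=\big((1+x+\dots+x^{r-1})^n\,h\big)^{\langle r,k\rangle}.$$

**Theorem** (Zhang [9, Theorem 1.4]). *Let $n,r$ be positive integers and let $h$ be a polynomial with nonnegative coefficients. If $(h^{\langle r,r-1\rangle},\dots,h^{\langle r,0\rangle})$ is interlacing, then so is $(U^n_{r,r-1}h,\dots,U^n_{r,0}h)$.*

The hypothesis is automatic when $\deg h\le r$. The theorem therefore implies the real-rootedness part of a conjecture of Beck and Stapledon, first proved by Jochemko [3].

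**Earlier proofs.** The content of the theorem is the case $n=1$, which Zhang quotes from Fisk [2, Example 3.76]. We know of three approaches to this case.

- **Addition rules.** The most elementary proof is Fisk's. Jochemko [3, §2] presents it, with its prerequisites, for strictly interlacing polynomials. It uses the two rules saying that $\preceq$ is preserved under sums on the left and on the right, and the rule $g\preceq f\Leftrightarrow f\preceq xg$. Repeated use of the addition rules shows that three partial sums of the sections interlace. Further interlacing relations are then derived until the desired one is reached. Yang and Zhang [7, Theorem 2.4] give a proof of the same kind for weak interlacing.
- **Compatibility.** Savage and Visontai [6, §2] use the Chudnovsky–Seymour theorem on compatible polynomials. They combine it with a lemma of Wagner that expresses interlacing as two compatibility conditions.
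- **Matrices.** Brändén [1, Theorem 8.5 and Corollary 8.7] characterizes the matrices that preserve interlacing sequences and then checks the $2\times2$ submatrices that occur.

**What is new.** Our contribution is the proof, which rests on the factorization (2) below. We have not found this argument in the literature. It is simpler than the proofs above in three ways.

1. It uses no addition rules and no theory of compatibility or of interlacing preservers. The chain of intermediate interlacing relations is replaced by one identity and one estimate of angles.
2. Real-rootedness needs no separate proof, either for the new sections or for any partial sum.
3. There is no case distinction on the degrees and no perturbation to strict interlacing. Both are needed in the proof of the addition rules in [3].

The only tool is one direction of the classical Hermite–Biehler theorem, a statement about a single polynomial (see [5, §6.3], or [8, §2] for this form). Its short standard proof is included in Section 3.

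**Lemma** (Hermite–Biehler). *Let $f,g$ be nonzero real polynomials. If $f(s^2)+s\,g(s^2)$ has no zero with $\operatorname{Re}s>0$, then all zeros of $f$ and $g$ are real and nonpositive, and $g\preceq f$.*

## 2. Proof of the theorem

We may assume that $r\ge2$ and $h\neq0$. Since $(1+x+\dots+x^{r-1})h$ again has nonnegative coefficients, induction reduces the theorem to $n=1$. Put $f_k=h^{\langle r,k\rangle}$ and $g_p=U^1_{r,p}h$. Sorting exponents modulo $r$ gives
$$g_p=f_0+\dots+f_p+x\,(f_{p+1}+\dots+f_{r-1}).\tag{1}$$
In particular $g_p(1)=h(1)>0$, so $g_p\ne0$. Fix $p<q$. We must show that $g_p$ and $g_q$ are real-rooted and that $g_q\preceq g_p$.

**The factorization.** By (1), the factor multiplying $f_k(s^2)$ in $g_p(s^2)+s\,g_q(s^2)$ is
$$1+s\quad\text{if } k\le p,\qquad s^2+s\quad\text{if } p<k\le q,\qquad s^2+s^3\quad\text{if } k>q .$$
Put $e_k=0,1,2$ in these three ranges, respectively. Then
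$$g_p(s^2)+s\,g_q(s^2)=(1+s)\sum_{k=0}^{r-1}s^{e_k}f_k(s^2),\qquad 0\le e_0\le\dots\le e_{r-1}\le2.\tag{2}$$
By the Lemma, it suffices to show that the sum in (2) is nonzero when $\operatorname{Re}s>0$. Its coefficients are real, so we may assume that $\alpha=\arg s$ lies in $[0,\pi/2)$.

**The half-plane.** Discard the indices $k$ with $f_k=0$. At least one index remains. Each remaining $f_k$ has a positive leading coefficient and only real nonpositive zeros. Hence $f_k(s^2)$ is nonzero and has the argument
$$\theta_k=\sum_{t}\arg(s^2-t),$$
where $t$ runs over the zeros of $f_k$ with multiplicity and $\arg$ is the principal value.

For $t\le0$, the angle $\arg(s^2-t)$ lies in $[0,2\alpha]$ and is a nondecreasing function of $t$. If $k<l$, then $f_l\preceq f_k$. So $\theta_k-\theta_l$ is an alternating sum $a_1-a_2+a_3-\cdots$, possibly empty, with $2\alpha\ge a_1\ge a_2\ge\dots\ge0$. It follows that both numbers
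$$\theta_k-\theta_l\qquad\text{and}\qquad(e_l-e_k)\alpha$$
lie in $[0,2\alpha]$. Subtracting them gives
$$\big|(\theta_k+e_k\alpha)-(\theta_l+e_l\alpha)\big|\le2\alpha<\pi .$$

The number $\theta_k+e_k\alpha$ is an argument of the term $s^{e_k}f_k(s^2)$. These real numbers lie in a single interval of length less than $\pi$. The terms therefore lie in one open half-plane bounded by a line through $0$, and their sum is not zero. ∎

## 3. Proof of the Hermite–Biehler lemma

Let $P(s)=f(s^2)+s\,g(s^2)$. We use induction on
$$d=\deg P=\max(2\deg f,\ 2\deg g+1)\ge1 .$$
For real $y$ we have
$$P(iy)=f(-y^2)+iy\,g(-y^2).\tag{3}$$

Suppose first that every zero $\rho$ of $P$ has $\operatorname{Re}\rho<0$. This includes the base case $d=1$. Put
$$\varphi(y)=\sum_\rho\arg(iy-\rho),$$
summing over the $d$ zeros with multiplicity. Then $P(iy)$ is a real multiple of $e^{i\varphi(y)}$. Each summand is continuous and increases to $\pi/2$ as $y\to\infty$. Also $\varphi(0)=0$, because the nonreal zeros come in conjugate pairs. So there are $0<y_1<\dots<y_{d-1}$ with $\varphi(y_m)=m\pi/2$. By (3), the negative numbers
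$$-y_1^2>-y_2^2>\dots>-y_{d-1}^2$$
are alternately zeros of $f$ and of $g$, starting with $f$. Since $\deg f+\deg g\le d-1$, they account for all the zeros. Thus $g\preceq f$.

Otherwise $P(iy)=0$ for some real $y$, and we divide out this zero.

- If $y\neq0$, then $x+y^2$ divides both $f$ and $g$ by (3). Apply the induction hypothesis to the two quotients. Inserting two adjacent copies of $-y^2$ in their alternating list of zeros gives $g\preceq f$.
- If $y=0$, then $f=x\tilde f$ and $P(s)/s=g(s^2)+s\tilde f(s^2)$. By induction $\tilde f\preceq g$, with all zeros nonpositive. Placing $0$ at the head of the list gives $g\preceq f$. ∎

## 4. Remarks

**Scope.** The argument of Section 2 applies without change when $-1\le p\le q\le r-1$, with $g_{-1}=x(f_0+\dots+f_{r-1})$. It therefore also proves the general Savage–Visontai recursion for polynomials with nonnegative coefficients, as stated in [7, Theorem 2.4].

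**Sources of the ideas.** For $r=2$, the right side of (2) is just $(1+s)h(s)$. Yang and Zhang [8] used the Hermite–Biehler theorem in this way to study half Eulerian polynomials. Identity (2) shows that the factor $1+s$ persists for every $r$ and every pair of sections. The three ranges of $k$ already occur in the proofs of Fisk and of Savage and Visontai. The principle that numbers in an open half-plane cannot sum to zero is familiar from the proof of the Gauss–Lucas theorem [4].
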